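\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\KK{\mathcal{K}}
\def\TT{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Multitree crossed products and Bott periodicity]{The $K$-theory of multitree crossed products from Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Spielberg, Thomas and Wu found a six-term exact sequence for the $K$-theory of $C_0(\partial E)\rtimes_r G$, where $G$ is a countable group acting on a multitree $E$, under an amenability hypothesis. We give a short proof of their theorem whose only substantial input is Bott periodicity. The key step uses the diagonal map $S\mapsto S\otimes S$ of the classical Toeplitz algebra. The proof needs no Baum--Connes conjecture, $KK$-theory or Cuntz--Pimsner theory, and it shows that the amenability hypothesis can be dropped.
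\end{abstract}

\maketitle

\section{Introduction}

A group acting on a tree also acts on its boundary, and one would like to compute the $K$-theory of the resulting crossed product from the stabiliser subgroups. Brownlowe, Spielberg, Thomas and Wu \cite{BSTW} solved this problem in the wider setting of multitrees. For a countable group $G$ acting on a row-finite, finitely aligned multitree $E$ with no sources, their main result \cite[Theorem~4.8]{BSTW} is a cyclic exact sequence
\[
\cdots\to\bigoplus_{[v]}K_i(C^*_r(G_v))\xrightarrow{\ \id-\alpha_i\ }\bigoplus_{[v]}K_i(C^*_r(G_v))\to K_i(C_0(\partial E)\rtimes_r G)\to\cdots.
\]
Here $[v]$ runs over the vertex orbits, and $\alpha_i$ is a sum of maps induced by explicit homomorphisms $\theta_e$, one for each edge orbit. They assume that $G$ acts amenably on $E^0\cup\partial E$.

Their proof extends a $K$-theory formula of Cuntz, Echterhoff and Li \cite{CEL} to finitely aligned families of sets. It rests on the Baum--Connes conjecture for amenable groupoids and on a reduction to compact subgroups. The more general discretisation theorem of Li and Miller \cite{LM} also goes through the Baum--Connes conjecture.

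A second route to sequences of this kind is to build a $C^*$-correspondence, identify its Cuntz--Pimsner algebra with the algebra of interest up to Morita equivalence, and apply the exact sequence of Pimsner \cite{Pimsner} and Katsura \cite{Katsura}. Mundey and Rennie \cite{MR} treat full crossed products for undirected trees in this way, and Miller and Steinberg \cite{MS} apply Katsura's sequence to self-similar groupoids. The $K$-theoretic work then lies in Pimsner's theorem, which is proved by a homotopy of representations on a Fock module. One can instead pass to the crossed product by the gauge action and use the Pimsner--Voiculescu sequence, as in \cite{Schafhauser}.

In this paper we prove the theorem directly, without any of these results and without amenability (Theorem~\ref{thm:main}). A full corner $B$ of the stabilised crossed product is densely spanned by subspaces $X_{m,n}$, where $m$ and $n$ are distances in $E$, and $X_{0,0}$ is the direct sum of the algebras $C^*_r(G_v)$. With $S$ the unilateral shift, the algebra
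\[
T=\clsp\{x\otimes S^mS^{*n}:x\in X_{m,n}\}
\]
is an extension of $B$ by an ideal containing $X_{0,0}$ as a full corner. The main point is that $X_{0,0}\to T$ is an isomorphism in $K$-theory. It has an evident left inverse $\beta$. The map $S\mapsto S\otimes S$ embeds $T$ as a retract of $T\otimes C^*(S)$, where $\beta$ extends to an isomorphism by Bott periodicity. So $\beta$ is injective, and we are done. All the algebras involved are concrete, so there is no uniqueness theorem to apply, and no new homotopy has to be constructed.

Several ingredients are borrowed. Realising a Toeplitz extension inside $B\otimes C^*(S)$ goes back to Pimsner and Voiculescu \cite{PV}; the version closest to ours is that of Gabriel and Grensing \cite{GG}. Difference maps of pairs of homomorphisms, and the Toeplitz form of Bott periodicity, are due to Cuntz \cite{Cuntz}. Proposition~\ref{prop:key} is in substance a case of Pimsner's theorem, and $\beta$ is a concrete form of his inverse class. Our contribution is the proof of that proposition by the diagonal map, which we have not seen elsewhere, and its direct application to the reduced crossed product.

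Section~\ref{sec:prelim} collects what we need about multitrees and $K$-theory. Section~\ref{sec:filtration} proves an exact sequence for any algebra spanned by suitable subspaces $X_{m,n}$. Section~\ref{sec:multitrees} finds these subspaces in the crossed product and identifies the maps.

\section{Preliminaries on multitrees and $K$-theory}\label{sec:prelim}

\subsection{Multitrees and their boundaries}

We follow the conventions of \cite{BSTW}. Directed graphs are countable, and a path $e_1e_2\cdots$ satisfies $s(e_i)=r(e_{i+1})$ and has range $r(e_1)$. Vertices count as paths of length zero, and $vE^1:=r^{-1}(v)$.

A \emph{multitree} is a directed graph $E$ with at most one path from any vertex $w$ to any vertex $v$. When this path exists we write $v\le w$ and call its length $d(v,w)$. An equation $d(v,w)=n$ includes the assertion that $v\le w$. Uniqueness of paths gives $d(v,y)=d(v,w)+d(w,y)$ for $v\le w\le y$. Throughout, $E$ is \emph{row-finite with no sources} (each $vE^1$ is finite and nonempty) and \emph{finitely aligned} (any two vertices have finitely many minimal common upper bounds).

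The \emph{boundary} $\partial E$ is the set of infinite paths, two paths being identified if they have a common tail. The \emph{cylinder set} $Z(v)\subseteq\partial E$ consists of the classes of paths with range $v$. Clearly $Z(w)\subseteq Z(v)$ when $v\le w$. If $\xi\in Z(v)$, then all but finitely many vertices on any path representing $\xi$ are $\ge v$. Hence
\begin{equation}\label{eq:directed}
Z(v)\cap Z(w)=\bigcup_{z\ge v,w}Z(z).
\end{equation}
The cylinder sets are a base for the topology of $\partial E$, and $Z(v)$ is a copy of the nonempty compact space of infinite paths with range $v$. By finite alignment, finitely many terms suffice in \eqref{eq:directed}, so the intersection is clopen in $Z(v)$ and in $Z(w)$. Thus $\partial E$ is locally compact and Hausdorff. We write $p_v\in C_0(\partial E)$ for the indicator function of $Z(v)$.

\begin{lemma}\label{lem:boundary}
Let $v,w\in E^0$ and $\xi\in\partial E$.
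\begin{enumerate}[(1)]
\item If $d(v,z)=d(v,z')$ and $z\ne z'$, then $p_zp_{z'}=0$. Moreover $p_v=\sum_{e\in vE^1}p_{s(e)}$.
\item We have $p_vp_wC_0(\partial E)=\clsp\{p_z:z\ge v,w\}$.
\item There is a function $b_\xi\colon E^0\to\Z$ such that $b_\xi(y)-b_\xi(z)=d(y,z)$ whenever $y\le z$ and $\xi\in Z(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z,z'\ge v$ and that $Z(z)$ meets $Z(z')$. By \eqref{eq:directed}, $z$ and $z'$ have a common upper bound, and both lie on the unique path from it to $v$. So they are comparable, and they are equal if $d(v,z)=d(v,z')$. This gives (1), because the edges in $vE^1$ have distinct sources and the sets $Z(s(e))$ cover $Z(v)$.

It also shows that the span in (2) is a $*$-algebra. By \eqref{eq:directed}, the sets $Z(z)$ with $z\ge v,w$ form a base for $Z(v)\cap Z(w)$, so (2) follows from the Stone--Weierstrass theorem.

For (3), let $y_0,y_1,\dots$ be the successive vertices of a path representing $\xi$. If $\xi\in Z(y)$, let $b_\xi(y)$ be the eventually constant value of $d(y,y_i)-i$, and otherwise put $b_\xi(y)=0$. The claim follows from the additivity of $d$.
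\end{proof}

\subsection{Tools from $K$-theory}

All $C^*$-algebras are separable and all tensor products are minimal. Let $\TT$ be the $C^*$-algebra generated by the unilateral shift $S$ on $\ell^2(\N)$, where $\N=\{0,1,\dots\}$. Put
\[
S_{m,n}:=S^mS^{*n},\qquad e_{m,n}:=S_{m,n}-S_{m+1,n+1}.
\]
The $e_{m,n}$ are the standard matrix units of the ideal $\KK$ of compact operators. Since $\TT$ is universal for an isometry \cite{Coburn}, there are characters $\chi_\lambda$ for $\lambda\in\T$, and a homomorphism $\Delta\colon\TT\to\TT\otimes\TT$, with
\[
\chi_\lambda(S)=\lambda,\qquad \Delta(S)=S\otimes S.
\]
For every $D$ we have $(D\otimes\TT)/(D\otimes\KK)=C(\T,D)$, so $D\otimes\KK$ is the common kernel of the maps $\id\otimes\chi_\lambda$.

Besides the six-term sequence of an extension, stability and additivity, we use the following standard facts.

\begin{enumerate}[(K1)]
\item If $P\in M(D)$ is a projection with $\clsp DPD=D$, then the inclusion of the full corner $PDP$ in $D$ is an isomorphism in $K$-theory \cite{Paschke}.
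\item Let $\rho\colon C\to D$ be a homomorphism, and let $t\in M_{1,n}(D)$ be a partial isometry with $tt^*\rho(\cdot)=\rho(\cdot)$. Then $t^*\rho(\cdot)t\colon C\to M_n(D)$ is a homomorphism, and it induces the same map in $K$-theory as $\rho$.
\item (Bott periodicity.) For every $D$, the map $D\to D\otimes\TT$, $y\mapsto y\otimes1$, is an isomorphism in $K$-theory. See \cite{Cuntz} or \cite[Chapter~11]{WO}.
\item Homomorphisms $\varphi,\psi\colon C\to D$ that agree modulo an ideal $J$ have a \emph{difference map} $[\varphi,\psi]\colon K_*(C)\to K_*(J)$. It is natural in $C$ and in the pair $(D,J)$. If $\varphi-\psi$ is a homomorphism orthogonal to $\psi$, then $[\varphi,\psi]=(\varphi-\psi)_*$. See \cite{Cuntz} or \cite[Section~4]{GG}.
\end{enumerate}

In (K4), $\varphi$ and $\psi$ give two splittings of the extension $\{(x,y)\in C\oplus D:\varphi(x)-y\in J\}$ of $C$ by $J$. The map $[\varphi,\psi]$ is just the difference of the maps that these splittings induce.

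\section{$K$-theory of algebras with a matrix filtration}\label{sec:filtration}

This section involves no groups or graphs. Its main result is Theorem~\ref{thm:abstract}, which we deduce from two propositions.

\begin{defin}\label{def:filtration}
A \emph{matrix filtration} of a $C^*$-algebra $B$ is a family of closed subspaces $X_{m,n}$, $m,n\in\N$, with dense linear span, such that:
\begin{enumerate}[(F1)]
\item $X_{m,n}^*=X_{n,m}$ and $X_{l,m}X_{m,n}\subseteq X_{l,n}$;
\item $X_{m,n}\subseteq X_{m+1,n+1}$;
\item $X_{m,n}\subseteq\clsp X_{m,0}X_{0,n}$;
\item for each $\lambda\in\T$ there is an automorphism $\gamma_\lambda$ of $B$ that acts on each $X_{m,n}$ as multiplication by $\lambda^{m-n}$.
\end{enumerate}
\end{defin}

If $l\le m$ and $k'=k+m-l$, then (F2), (F1) and $S^*S=1$ give
\begin{equation}\label{eq:product}
X_{k,l}X_{m,n}\subseteq X_{k',n},\qquad S_{k,l}S_{m,n}=S_{k',n},\qquad S_{k,l}e_{m,n}=e_{k',n}.
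\end{equation}
If $l>m$, then $S_{k,l}e_{m,n}=0$, and the first two products are adjoints of products covered by \eqref{eq:product}.

\begin{notation}
Put $A:=X_{0,0}$, and define subspaces of $B\otimes\TT$ by
\[
T:=\clsp\bigcup_{m,n}X_{m,n}\otimes S_{m,n},\qquad I:=\clsp\bigcup_{m,n}X_{m,n}\otimes e_{m,n}.
\]
By (F2) we have $I\subseteq T$. By \eqref{eq:product}, $T$ is a $C^*$-algebra and $I$ is an ideal in it. Define homomorphisms $j,j'\colon A\to T$ and $c\colon A\to I$ by
\[
j(a)=a\otimes1,\qquad j'(a)=a\otimes SS^*,\qquad c(a)=a\otimes e_{0,0}.
\]
\end{notation}

\begin{thm}\label{thm:abstract}
Let $B$ have a matrix filtration. Then $j_*$ is an isomorphism. With $\alpha:=j_*^{-1}j'_*$, there is an exact sequence
\[
\begin{tikzcd}
K_0(A)\arrow[r,"\id-\alpha"] & K_0(A)\arrow[r] & K_0(B)\arrow[d]\\
K_1(B)\arrow[u] & K_1(A)\arrow[l] & K_1(A),\arrow[l,"\id-\alpha"]
\end{tikzcd}
\]
in which the maps $K_i(A)\to K_i(B)$ are induced by the inclusion.
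\end{thm}

\begin{prop}\label{prop:extension}
The map $q:=(\id\otimes\chi_1)|_T\colon T\to B$ is surjective with kernel $I$, and $c_*\colon K_*(A)\to K_*(I)$ is an isomorphism.
\end{prop}

\begin{proof}
The range of $q$ contains every $X_{m,n}$, so $q$ is surjective, and clearly $q(I)=0$. Suppose that $y\in T$ and $q(y)=0$. On spanning elements we see that $(\id\otimes\chi_\lambda)|_T=\gamma_\lambda\circ q$ for all $\lambda$. Hence $y\in B\otimes\KK$, and $y$ is the norm limit of its finite matrix truncations. The $(m,n)$ entry of $x\otimes S_{k,l}$ is $x$ if $m-k=n-l\ge0$, and is zero otherwise. So by (F2), the $(m,n)$ entry of any element of $T$ lies in $X_{m,n}$. Thus the truncations of $y$ lie in $I$, and so does $y$.

The map $c$ identifies $A$ with the corner of $I$ cut down by the multiplier $1\otimes e_{0,0}$. This corner is full by (F3), because $xx'\otimes e_{m,n}=(x\otimes e_{m,0})(x'\otimes e_{0,n})$. Now apply (K1).
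\end{proof}

\begin{prop}\label{prop:key}
The map $j_*\colon K_*(A)\to K_*(T)$ is an isomorphism.
\end{prop}

\begin{proof}
Define homomorphisms $\delta,\delta'\colon T\to T\otimes\TT$ by $\delta=(\id\otimes\Delta)|_T$ and $\delta'=\Ad(1\otimes S)\circ\delta$, where $S$ acts in the last tensor factor. For $x\in X_{m,n}$,
\[
\delta(x\otimes S_{m,n})=x\otimes S_{m,n}\otimes S_{m,n},\qquad
(\delta-\delta')(x\otimes S_{m,n})=x\otimes S_{m,n}\otimes e_{m,n}.
\]
So $\delta-\delta'$ takes values in
\[
J:=\clsp\bigcup_{m,n}X_{m,n}\otimes S_{m,n}\otimes e_{m,n}\subseteq T\otimes\KK.
\]
The elements $S_{m,n}\otimes e_{m,n}$ are nonzero matrix units, so $x\otimes e_{m,n}\mapsto x\otimes S_{m,n}\otimes e_{m,n}$ defines an isomorphism $\kappa\colon I\to J$. By \eqref{eq:product} we have $\delta(T)J\subseteq J$, so $J$ is an ideal in the $C^*$-algebra $\delta(T)+J$. Hence (K4) gives a map
\[
\beta:=[\delta,\delta']\colon K_*(T)\to K_*(J).
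\]
The difference $\delta j-\delta'j$ is the homomorphism $\kappa c$, which is orthogonal to $\delta'j$. So $\beta j_*=\kappa_*c_*$, and this is bijective by Proposition~\ref{prop:extension}. It remains to show that $\beta$ is injective.

The endomorphisms $\id$ and $\Ad(1\otimes S)$ of $T\otimes\TT$ agree modulo $T\otimes\KK$. Let $\tau\colon K_*(T\otimes\TT)\to K_*(T\otimes\KK)$ be their difference map. By (K4),
\[
\tau\circ(y\mapsto y\otimes1)_*=(y\mapsto y\otimes e_{0,0})_*\qquad\text{on }K_*(T).
\]
Bott periodicity (K3) and stability therefore show that $\tau$ is an isomorphism. Also $\delta_*$ is injective, because $(\id_T\otimes\chi_1)\circ\delta=\id_T$. By naturality, the square
\[
\begin{tikzcd}
K_*(T)\arrow[r,"\beta"]\arrow[d,"\delta_*"'] & K_*(J)\arrow[d]\\
K_*(T\otimes\TT)\arrow[r,"\tau","\cong"'] & K_*(T\otimes\KK)
\end{tikzcd}
\]
commutes, where the right-hand map is induced by the inclusion. Hence $\beta$ is injective.
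\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Take the six-term sequence of the extension $0\to I\xrightarrow{\iota}T\xrightarrow{q}B\to0$. Identify $K_*(I)$ and $K_*(T)$ with $K_*(A)$ using $c_*$ and $j_*$. Since $j$ is the orthogonal sum of $\iota c$ and $j'$, the map $\iota_*$ becomes $j_*^{-1}(j_*-j'_*)=\id-\alpha$. Finally, $qj$ is the inclusion of $A$ in $B$.
\end{proof}

\section{Group actions on multitrees}\label{sec:multitrees}

Let a countable discrete group $G$ act on $E$ by graph automorphisms. We first recall the maps $\theta_e$ of \cite[Notation~4.6]{BSTW}, and then state and prove the main theorem.

\begin{notation}\label{not:theta}
Write $R:=C_0(\partial E)\rtimes_r G$, and write $u_g$ for the canonical unitaries, so that $u_gp_zu_g^*=p_{gz}$. Write $G_v$ and $G_e$ for vertex and edge stabilisers. For $e\in E^1$, choose a transversal $\Sigma_e$ for $G_{r(e)}/G_e$; it is finite by row-finiteness. The homomorphism $\theta_e\colon C^*_r(G_{r(e)})\to M_{\Sigma_e}(C^*_r(G_{s(e)}))$ has matrix entries
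\[
\theta_e(u_g)_{h,h'}=\begin{cases}u_{h^{-1}gh'}&\text{if }h^{-1}gh'\in G_e,\\0&\text{otherwise.}\end{cases}
\]

Fix a set $V\subseteq E^0$ of orbit representatives. If $z=kv$ with $k\in G$ and $v\in V$, then conjugation by $k$ identifies $K_*(C^*_r(G_z))$ with $K_*(C^*_r(G_v))$. This does not depend on $k$, since inner automorphisms act trivially on $K$-theory. We thus regard $(\theta_e)_*$ as an endomorphism of $\bigoplus_{v\in V}K_*(C^*_r(G_v))$ that vanishes off the summand corresponding to $r(e)$. Proposition~\ref{prop:alpha} shows that it depends only on the orbit of $e$.
\end{notation}

\begin{thm}\label{thm:main}
Let $G$ be a countable discrete group acting on a row-finite, finitely aligned multitree $E$ with no sources, and put $\alpha_i:=\sum_{[e]\in G\backslash E^1}(\theta_e)_{*,i}$ for $i=0,1$. There is an exact sequence
\[
\begin{tikzcd}[column sep=2.2em]
\displaystyle\bigoplus_{v\in V}K_0(C^*_r(G_v))\arrow[r,"\id-\alpha_0"] &
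\displaystyle\bigoplus_{v\in V}K_0(C^*_r(G_v))\arrow[r] &
K_0(C_0(\partial E)\rtimes_r G)\arrow[d]\\
K_1(C_0(\partial E)\rtimes_r G)\arrow[u] &
\displaystyle\bigoplus_{v\in V}K_1(C^*_r(G_v))\arrow[l] &
\displaystyle\bigoplus_{v\in V}K_1(C^*_r(G_v)).\arrow[l,"\id-\alpha_1"]
\end{tikzcd}
\]
On the summand at $v$, the unlabelled horizontal maps are induced by $u_g\mapsto p_vu_g$.
\end{thm}

We apply Theorem~\ref{thm:abstract} to a corner of $R\otimes\KK(\ell^2(V))$. Let $f_{v,w}$ be the matrix units of $\KK(\ell^2(V))$. Consider the multiplier projection $P:=\sum_{v\in V}p_v\otimes f_{v,v}$, and put
\begin{align*}
B&:=P\big(R\otimes\KK(\ell^2(V))\big)P,\\
X_{m,n}&:=\clsp\{p_zu_g\otimes f_{v,w}: d(v,z)=m,\ d(gw,z)=n\},
\end{align*}
where $v,w\in V$, $z\in E^0$ and $g\in G$.

\begin{prop}\label{prop:filtration}
The corner $B$ is full, and the spaces $X_{m,n}$ form a matrix filtration of $B$. The maps
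\[
l_v\colon C^*_r(G_v)\to B,\qquad u_g\mapsto p_vu_g\otimes f_{v,v}\qquad(v\in V)
\]
give an isomorphism of $\bigoplus_{v\in V}C^*_r(G_v)$ onto $A=X_{0,0}$.
\end{prop}

\begin{proof}
Every $p_z$ is unitarily conjugate to some $p_v$ with $v\in V$, so these $p_v$ generate $R$ as an ideal. Hence $B$ is full. It is densely spanned by the elements
\[
p_v\phi u_gp_w\otimes f_{v,w}=p_vp_{gw}\phi u_g\otimes f_{v,w},\qquad\phi\in C_0(\partial E).
\]
So by Lemma~\ref{lem:boundary}(2), the $X_{m,n}$ lie in $B$ and have dense span. Now fix a spanning element $x=p_zu_g\otimes f_{v,w}$ of $X_{m,n}$.

For (F1), note that $x^*=p_{g^{-1}z}u_{g^{-1}}\otimes f_{w,v}\in X_{n,m}$. Let $x'=p_{z'}u_{g'}\otimes f_{w,y}$ be a spanning element of $X_{n,l}$; if its first matrix index were not $w$, the product $xx'$ would vanish. Then
\[
xx'=p_zp_{gz'}u_{gg'}\otimes f_{v,y}.
\]
Since $d(gw,z)=n=d(gw,gz')$, Lemma~\ref{lem:boundary}(1) shows that this is zero unless $z=gz'$. In that case $d(gg'y,z)=l$, so $xx'\in X_{m,l}$.

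Condition (F2) follows from $p_z=\sum_{e\in zE^1}p_{s(e)}$.

For (F3), write $z=ky$ with $k\in G$ and $y\in V$. Then
\[
x=(p_zu_k\otimes f_{v,y})(p_yu_{k^{-1}g}\otimes f_{y,w})\in X_{m,0}X_{0,n}.
\]

For (F4), we use the regular representations $\pi_\xi$, $\xi\in\partial E$, of $R\otimes\KK(\ell^2(V))$ on $\ell^2(G\times V)$. Their direct sum is faithful. The operator $\pi_\xi(x)$ sends the basis vector at $(k,w)$ to the one at $(gk,v)$ when $\xi\in Z((gk)^{-1}z)$, and it kills all other basis vectors. For such $k$, two applications of Lemma~\ref{lem:boundary}(3) give
\[
b_\xi((gk)^{-1}v)-b_\xi(k^{-1}w)=d(v,z)-d(gw,z)=m-n.
\]
Let $U_{\xi,\lambda}$ be the diagonal unitary whose entry at each $(k,y)\in G\times V$ is $\lambda^{b_\xi(k^{-1}y)}$. Then $U_{\xi,\lambda}\pi_\xi(x)U_{\xi,\lambda}^*=\lambda^{m-n}\pi_\xi(x)$. So conjugation by $\bigoplus_\xi U_{\xi,\lambda}$ restricts to the required automorphism $\gamma_\lambda$ of $B$.

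Finally, $m=n=0$ means that $v=z=gw$, that is, $v=w=z$ and $g\in G_v$. Since $p_v$ is nonzero and $G_v$-invariant, we have
\[
C^*_r(G_v)\cong\C p_v\rtimes_r G_v\subseteq C_0(\partial E)\rtimes_r G_v\subseteq R.
\]
Thus the $l_v$ are injective homomorphisms, and their ranges are mutually orthogonal and densely span $A$.
\end{proof}

We now identify $K_*(A)$ with $\bigoplus_{v\in V}K_*(C^*_r(G_v))$, and use the algebra $T$ and the maps $j,j'$ of Section~\ref{sec:filtration}.

\begin{prop}\label{prop:alpha}
The map $(\theta_e)_*$ depends only on the orbit of $e$, and
\[
j_*^{-1}j'_*=\sum_{[e]\in G\backslash E^1}(\theta_e)_*.
\]
\end{prop}

\begin{proof}
Replacing $e$ by $ge$ and $\Sigma_e$ by $g\Sigma_eg^{-1}$ conjugates $\theta_e$ entrywise by $g$, and so does not change $(\theta_e)_*$. We may therefore assume that $v:=r(e)$ lies in $V$. Write $s(e)=ky$ with $k\in G$ and $y\in V$. Let $t$ be the row with entries
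\[
t_h:=p_{hs(e)}u_{hk}\otimes f_{v,y}\otimes S\in X_{1,0}\otimes S\subseteq T,\qquad h\in\Sigma_e.
\]
As $h$ runs over $\Sigma_e$, the edge $he$ runs once over the orbit $G_ve$. By Lemma~\ref{lem:boundary}(1),
\[
tt^*=\sum_{e'\in G_ve}p_{s(e')}\otimes f_{v,v}\otimes SS^*
\]
is a projection, and it commutes with the range of $jl_v$. So $\rho_e:=tt^*\,jl_v(\cdot)$ is a homomorphism $C^*_r(G_v)\to T$, and it depends only on $G_ve$.

For $g\in G_v$ and $h,h'\in\Sigma_e$, we have
\[
t_h^*\,\rho_e(u_g)\,t_{h'}=u_{hk}^*\,p_{hs(e)}p_{gh's(e)}\,u_{gh'k}\otimes f_{y,y}\otimes1.
\]
By Lemma~\ref{lem:boundary}(1) this is zero unless $he=gh'e$, that is, unless $h^{-1}gh'\in G_e$. In that case it equals $jl_y(u_{k^{-1}(h^{-1}gh')k})$. So $t^*\rho_e(\cdot)t$ is obtained from $\theta_e$ by applying $jl_y\circ\Ad u_k^*$ to each entry. By (K2),
\[
(\rho_e)_*=j_*(\theta_e)_*\qquad\text{on }K_*(C^*_r(G_v)).
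\]
Since $j_*$ is injective, $(\theta_e)_*$ depends neither on $\Sigma_e$ nor on the choice of $e$ in its orbit.

By Lemma~\ref{lem:boundary}(1) once more, $j'l_v$ is the orthogonal sum of the $\rho_e$ over the finitely many $G_v$-orbits in $vE^1$. As $v$ runs over $V$, these orbits correspond bijectively to the $G$-orbits in $E^1$. The formula follows by additivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:filtration}, Theorem~\ref{thm:abstract} applies to $B$, with $K_*(A)=\bigoplus_{v\in V}K_*(C^*_r(G_v))$. Proposition~\ref{prop:alpha} identifies $\alpha$ with $\alpha_i$ in degree $i$. Since $B$ is a full corner, (K1) and stability give $K_*(B)\cong K_*(R)$. Under this isomorphism, $(l_v)_*$ becomes the map induced by $u_g\mapsto p_vu_g$.
\end{proof}

\begin{remark}
The formulas in \cite[Theorems~4.16 and~4.19]{BSTW}, for free actions and for infinite cyclic stabilisers, use amenability only to obtain the exact sequence. They therefore hold without it. Likewise, Theorem~\ref{thm:main} applies to the dual multitree of a locally finite nonsingular undirected tree \cite[Proposition~5.3]{BSTW}, with no assumption on the stabilisers.
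\end{remark}

\begin{thebibliography}{99}

\bibitem{BSTW} N.~Brownlowe, J.~Spielberg, A.~Thomas and V.~Wu, \emph{Group actions on multitrees and the $K$-theory of their crossed products}, arXiv:2311.05285.

\bibitem{Coburn} L.~A.~Coburn, \emph{The $C^*$-algebra generated by an isometry}, Bull. Amer. Math. Soc. \textbf{73} (1967), 722--726.

\bibitem{Cuntz} J.~Cuntz, \emph{$K$-theory and $C^*$-algebras}, in: Algebraic $K$-theory, number theory, geometry and analysis (Bielefeld, 1982), Lecture Notes in Math. \textbf{1046}, Springer, 1984, 55--79.

\bibitem{CEL} J.~Cuntz, S.~Echterhoff and X.~Li, \emph{On the $K$-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013), 747--784.

\bibitem{GG} O.~Gabriel and M.~Grensing, \emph{Six-term exact sequences for smooth generalized crossed products}, arXiv:1111.2154.

\bibitem{Katsura} T.~Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

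\bibitem{LM} X.~Li and A.~Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.

\bibitem{MS} A.~Miller and B.~Steinberg, \emph{Homology and $K$-theory for self-similar actions of groups and groupoids}, arXiv:2409.02359.

\bibitem{MR} A.~Mundey and A.~Rennie, \emph{A Cuntz--Pimsner model for the $C^*$-algebra of a graph of groups}, arXiv:2005.06141.

\bibitem{Paschke} W.~L.~Paschke, \emph{$K$-theory for actions of the circle group on $C^*$-algebras}, J. Operator Theory \textbf{6} (1981), 125--133.

\bibitem{Pimsner} M.~V.~Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, in: Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

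\bibitem{Schafhauser} C.~Schafhauser, \emph{Cuntz--Pimsner algebras, crossed products, and $K$-theory}, arXiv:1503.00606.

\bibitem{WO} N.~E.~Wegge-Olsen, \emph{$K$-theory and $C^*$-algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
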